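\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\K{{\mathbb K}}
\newcommand\A{{\mathcal A}}
\newcommand\AV{{\mathcal{AV}}}
\newcommand\F{{\mathcal F}}
\newcommand\V{{\mathcal V}}
\newcommand\Ah{\A_{(h)}}
\newcommand\Der{\operatorname{Der}}
\newcommand\End{\operatorname{End}}
\newcommand\gl{\mathfrak{gl}}
\newcommand\sll{\mathfrak{sl}}

\begin{document}

\title[Simplicity of gauge modules]
{A short proof of simplicity of gauge modules over the Lie algebras of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Billig, Nilsson and Zaidan showed that a gauge module on a smooth irreducible
affine variety is simple over the Lie algebra of vector fields whenever the
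underlying simple $\gl_N$-module is not an exterior power of the natural module.
We give a short self-contained proof of this theorem, based on one quadratic
identity in one chart.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Jordan \cite{J}, the polynomial vector fields on a smooth
irreducible affine variety $X$ form a simple Lie algebra $\V$. This algebra need
not have any non-zero semisimple elements \cite{BF}, so its modules cannot in
general be studied through weight decompositions. The approach taken in \cite{BN}
and \cite{BFN} is to consider $\AV$-modules, on which the algebra $\A$ of functions
on $X$ acts as well. Billig, Futorny and Nilsson \cite{BFN} attached to each simple
finite-dimensional $\gl_N$-module $U$, where $N=\dim X$, a class of $\AV$-modules
called gauge modules, and showed that they are simple.

It is natural to ask whether simplicity survives when the action of $\A$ is
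forgotten. For tensor modules on a torus the answer is due to Eswara Rao \cite{E},
with a simplified proof by Guo and Zhao \cite{GZ}. Liu, Lu and Zhao \cite{LLZ}
treated, on a torus and on an affine space, tensor products of simple modules over
the Weyl algebra with simple $\gl_N$-modules. For arbitrary $X$, Billig, Nilsson
and Zaidan \cite[Theorem 12]{BNZ} proved that gauge modules are simple over $\V$
as long as $U$ is not an exterior power of the natural module. More recently,
Billig and Rocha gave a criterion for simplicity over $\V$ in their work on
holonomic $\AV$-modules \cite[Proposition 5.13]{BR} and applied it to Rudakov
modules. We do not use that criterion, and have not compared its proof with ours.

Our aim is to prove the theorem of \cite{BNZ} in about a page. The original proof
uses products of up to $N$ vector fields to build central elements of the
enveloping algebra of $\gl_N$. It then bounds the number of exceptional modules
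$U$ by $N+1$ with the Harish-Chandra isomorphism, and identifies them by
exhibiting $N+1$ reducible gauge modules. It also depends on the simplicity
theorem of \cite{BFN}. None of these steps is needed here. Apart from the basic
properties of charts, we use only Burnside's theorem, the Nullstellensatz, and the
classification of simple finite-dimensional $\gl_N$-modules by highest weights.

The idea is as follows. To show that a $\V$-submodule $M'$ is the whole module, it
is enough to find a single vector $m\neq 0$ with $\A m\subset M'$. Such a vector
is produced by the operator $E_{ii}^2-E_{ii}$. This operator does not have to be
central, invertible, or independent of the chart. It only has to be non-zero.

Several ingredients come from earlier work. The three-term expression in
Lemma~\ref{identity} appears, for affine spaces and tori, in the proof of
\cite[Theorem 3.1]{LLZ}, together with an analogue of our subspace $M^\circ$ and
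the recognition of exterior powers by their weights. On a general variety the
operator $E_{ii}^2-E_{ii}$ was obtained in \cite[Lemma 6]{BNZ}, where it serves to
restrict the action of the identity matrix. The operators $hE_{pi}$ and the ideal
$I$ used below are taken from the proof of \cite[Theorem 24]{BFN}. What we add is
the way these are put together. One lemma over the field of rational functions
(Lemma~\ref{span}), applied twice, replaces the central characters of \cite{BNZ},
the Weyl algebra argument of \cite{LLZ}, and the appeal to \cite{BFN}. Also, the
quadratic identity is checked in three lines, with no interpolation.

Section 2 fixes the notation and recalls why $\A$ has no non-trivial invariant
ideals. Section 3 contains the definition of gauge modules and two lemmas about
them. In Section 4 we explain why the exterior powers must be excluded and prove
the theorem.

\section{Definitions and Notations}

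Throughout, $\K$ is an algebraically closed field of characteristic $0$, and
$X\subset\mathbb A^n_\K$ is a smooth irreducible affine variety of dimension
$N\geq 1$. We write $\A$ for its coordinate ring, $\F$ for the field of fractions
of $\A$, and $\V=\Der\A$. An \emph{$\AV$-module} is an $\A$-module $M$ with an
action of the Lie algebra $\V$ that obeys the Leibniz rule
\begin{equation}\label{leibniz}
\eta\cdot(fm)=\eta(f)\,m+f\,(\eta\cdot m),
\qquad \eta\in\V,\ f\in\A,\ m\in M.
\end{equation}

We use the standard atlas of \cite{BN}, \cite{BFN}. Its charts are the sets
$N(h)=\{x\in X\mid h(x)\neq0\}$, where $h\in\A$ runs over the non-zero minors of
size $n-N$ in the Jacobian matrix of the defining ideal of $X$. They cover $X$
because $X$ is smooth. The coordinates whose columns do not enter the minor $h$
are called the \emph{chart parameters} and are denoted by $t_1,\ldots,t_N\in\A$.
They have the following properties, where $\Ah$ is the localization of $\A$ at $h$.
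\begin{enumerate}
\item[(C1)] The $t_i$ are algebraically independent, and $\A$ is algebraic over
$\K[t_1,\ldots,t_N]$.
\item[(C2)] The partial derivatives $\partial/\partial t_i$ extend to derivations
$\partial_i$ of $\Ah$. These form a basis of $\Der\Ah$ over $\Ah$, and
$h\partial_i\in\V$.
\end{enumerate}

The next fact is classical (see \cite{Se}). We include a proof for completeness.

\begin{lemma}\label{ideals}
A non-zero ideal $I\subset\A$ that is invariant under $\V$ is equal to $\A$.
\end{lemma}

\begin{proof}
Take $0\neq f\in I$ and any chart $N(h)$. By (C1) there is a non-trivial relation
$c_df^d+\ldots+c_1f+c_0=0$ with $c_j\in\K[t_1,\ldots,t_N]$. After cancelling a
power of $f$ we have $c_0\neq0$, and clearly $c_0\in I$. The ideal $I\Ah$ is
invariant under each $\partial_i=h^{-1}(h\partial_i)$, and some iterated partial
derivative of $c_0$ is a non-zero constant. Hence $1\in I\Ah$, that is, $I$
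contains a power of $h$. Since the charts cover $X$, the ideal $I$ has no zeros on
$X$, and $I=\A$ by the Nullstellensatz.
\end{proof}

\section{Gauge Modules}

From now on we fix one chart $N(h)$ and a simple finite-dimensional $\gl_N$-module
$U$. On the space $\Ah\otimes U\subset\F\otimes U$, functions and the derivations
$\partial_i$ act through the first factor, and the matrix units $E_{pi}\in\gl_N$
act through the second. In particular, the $E_{pi}$ are $\F$-linear. All products
of operators below are compositions.

For such $U$ the construction of \cite{BFN} takes the following form (see
\cite[Section 3]{BNZ}). Choose \emph{gauge fields} $B_1,\ldots,B_N\in\Ah$ with
$\partial_i(B_j)=\partial_j(B_i)$, and put
\begin{equation}\label{action}
\rho(a\partial_i)=a(\partial_i+B_i)+\sum_{p=1}^N\partial_p(a)E_{pi},
\qquad a\in\Ah.
\end{equation}
This is a representation of $\Der\Ah$ satisfying the Leibniz rule. Restricting it
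to $\V$ makes $\Ah\otimes U$ an $\AV$-module.

\begin{definition}[\cite{BFN}]
A local gauge module is an $\AV$-submodule of $\Ah\otimes U$ that is finitely
generated over $\A$. A gauge module is an $\AV$-module that can be realized as a
local gauge module in every chart of the standard atlas.
\end{definition}

Applying the product rule in \eqref{action}, we get
\begin{equation}\label{product}
\rho(fa\partial_i)=f\rho(a\partial_i)+a\sum_{p=1}^N\partial_p(f)E_{pi},
\qquad f,a\in\Ah.
\end{equation}
Both lemmas of this section follow from this relation.

\begin{lemma}\label{span}
Every non-zero $\V$-submodule $P\subset\Ah\otimes U$ spans $\F\otimes U$ over $\F$.
\end{lemma}

\begin{proof}
By \eqref{product}, $hE_{pi}=\rho(t_ph\partial_i)-t_p\,\rho(h\partial_i)$. The two
vector fields here lie in $\V$, so the $\F$-span $\F P$ is invariant under all
$E_{pi}$. Since $U$ is simple and $\K$ is algebraically closed, Burnside's theorem
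says that the $E_{pi}$ generate $\End_\K U$ as a unital algebra. Hence $\F P$ is a
non-zero subspace invariant under $\F\otimes\End_\K U=\End_\F(\F\otimes U)$, and
so $\F P=\F\otimes U$.
\end{proof}

\begin{lemma}\label{identity}
Fix an index $i$, and write $t=t_i$, $E=E_{ii}$ and $L_a=\rho(a\partial_i)$. Then
for all $a,b\in\Ah$,
\begin{equation}\label{quadratic}
2L_{ta}L_{tb}-L_{t^2a}L_b-L_aL_{t^2b}=2ab\,(E^2-E).
\end{equation}
\end{lemma}

\begin{proof}
Relation \eqref{product} with $f=t^k$, followed by the Leibniz rule, gives
\[
L_{t^ka}\;=\;t^kL_a+kt^{k-1}aE\;=\;L_at^k+kt^{k-1}a(E-1).
\]
We use the last expression for the left factors in \eqref{quadratic} and the
middle one for the right factors:
\begin{align*}
L_{ta}L_{tb}&=L_at^2L_b+ta(E-1)L_b+L_atbE+ab(E-1)E,\\
L_{t^2a}L_b&=L_at^2L_b+2ta(E-1)L_b,\\
L_aL_{t^2b}&=L_at^2L_b+2L_atbE.
\end{align*}
Subtracting the last two lines from twice the first gives \eqref{quadratic}.
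\end{proof}

\textbf{Example.} For $X=\mathbb A^1$ and $a=b=1$, the left side of
\eqref{quadratic} is the Casimir operator of the subalgebra
$\sll_2=\langle\partial,\,t\partial,\,t^2\partial\rangle$. The lemma then reduces
to the familiar formula for its value on a module of tensor densities.

\section{De Rham Complex}

Denote by $V$ the natural $\gl_N$-module, with basis $e_1,\ldots,e_N$. If all
$B_i$ are zero, the correspondence
\[
g\otimes e_{i_1}\wedge\cdots\wedge e_{i_k}\ \longmapsto\
g\,dt_{i_1}\wedge\cdots\wedge dt_{i_k}
\]
turns \eqref{action} into the Lie derivative of differential forms. Thus the terms
of the de Rham complex
\[
\Omega^0(X)\xrightarrow{\ d\ }\Omega^1(X)\xrightarrow{\ d\ }\cdots
\xrightarrow{\ d\ }\Omega^N(X)
\]
are gauge modules with $U=\Lambda^kV$, $0\leq k\leq N$, and $d$ commutes with the
action of $\V$. The following well-known example (cf.\ \cite{E}) shows that each
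of these $U$ has to be excluded from the theorem. It plays no part in the proof.

\medskip

\textbf{Example.} Let $X$ be a torus, so that
$\A=\K[t_1^{\pm1},\ldots,t_N^{\pm1}]$. The constants form a non-zero proper
$\V$-submodule of $\Omega^0(X)$. For $1\leq k\leq N$, the submodule of exact
$k$-forms contains $\omega=dt_1\wedge\cdots\wedge dt_k$ but not
$(t_1\cdots t_k)^{-1}\omega$. Indeed, the coefficient of $\omega$ in an exact form
is a sum $\partial_1(g_1)+\ldots+\partial_k(g_k)$ with $g_j\in\A$, and the monomial
$(t_1\cdots t_k)^{-1}$ does not occur in such a sum.

\medskip

We now come to the theorem of Billig, Nilsson and Zaidan.

\begin{theorem}\label{main}
Let $U$ be a simple finite-dimensional $\gl_N$-module that is not isomorphic to
$\Lambda^kV$ for any $0\leq k\leq N$. Then every non-zero local gauge module
$M\subset\Ah\otimes U$ is a simple $\V$-module. In particular, this holds for
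every non-zero gauge module corresponding to $U$.
\end{theorem}

\begin{proof}
Recall that $U$ is determined by its highest weight $(\lambda_1,\ldots,\lambda_N)$,
and that the differences $\lambda_j-\lambda_{j+1}$ are non-negative integers. If
all $\lambda_j$ belonged to $\{0,1\}$, this weight would be
$(1,\ldots,1,0,\ldots,0)$, the highest weight of an exterior power of $V$. So
$\lambda_i\notin\{0,1\}$ for some $i$, and $Q=E_{ii}^2-E_{ii}$ is a non-zero
operator on $U$.

Let $M'\subset M$ be a non-zero $\V$-submodule, and set
\[
M^\circ=\{m\in M\mid \A m\subset M'\},\qquad I=\{f\in\A\mid fM\subset M'\}.
\]
Then $M^\circ$ is an $\A$-module contained in $M'$, and $I$ is an ideal. Both are
invariant under $\V$, because whenever two of the three terms in \eqref{leibniz}
lie in $M'$, so does the third.

We first show that $M^\circ\neq0$. By Lemma~\ref{span}, $M'$ spans $\F\otimes U$,
so $Qm\neq0$ for some $m\in M'$. For any $f\in\A$, apply Lemma~\ref{identity} with
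$a=fh$ and $b=h$. All vector fields on the left side of \eqref{quadratic} then
belong to $\V$, hence $fh^2Qm\in M'$. Thus $h^2Qm$ is a non-zero element of
$M^\circ$.

By Lemma~\ref{span} again, $M^\circ$ spans $\F\otimes U$. Write each of the
finitely many generators of the $\A$-module $M$ as an $\F$-linear combination of
elements of $M^\circ$, and let $g\in\A$ be a common denominator of all the
coefficients. Then $gM\subset M^\circ\subset M'$, so $I\neq0$. By
Lemma~\ref{ideals} we have $1\in I$, which means that $M'=M$.
\end{proof}

\begin{remark}
The assumption on $U$ was needed only to show that $M^\circ\neq0$. If $M'$ is an
$\AV$-submodule, then $M^\circ=M'$. Hence the last paragraph of the proof also
recovers \cite[Theorem 24]{BFN}: for every simple finite-dimensional $U$, non-zero
gauge modules are simple as $\AV$-modules.
\end{remark}

\end{document}
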